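\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Stability of the size spectrum]{Stability of the power-law size spectrum in the jump-growth equation with size-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The jump-growth equation describes the body masses in a community of organisms that grow by eating each other. Its power-law steady state is a model of the marine size spectrum. The existing stability analysis is linear, and requires the exponents to be tuned so that all sizes evolve at the same rate. We treat all other exponents. Apart from a borderline case with additional neutral modes, we prove that nonlinear stability under bounded relative perturbations is decided by a winding number. For large predator-prey mass ratios we reduce this criterion to the sign of the sum of the variance and the third central moment of the diet. In this regime log-normal diets are stable, although they fail the plane-wave criterion.
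\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the \emph{jump-growth equation} of Datta, Delius and Law~\cite{DDL},
\begin{equation}\label{eq:JG}
\left\{\begin{aligned}
&\partial_tf(t,w)=\int_0^\infty\Bigl[\frac{F(t,\frac w{1+Kz},z)}{1+Kz}-F(t,w,z)-\frac{F(t,\frac wz,z)}z\Bigr]\wp(z)\,\dd z,\\
&F(t,w,z)=w^{\alpha+1}f(t,w)f(t,zw).
\end{aligned}\right.
\end{equation}
Here $f(t,w)$ is the density of individuals of mass $w>0$. A predator of mass $w$ searches a volume proportional to $w^\alpha$ per unit time, and selects prey of mass $zw$ with preference $\wp(z)$. The prey disappears and the predator jumps to the mass $(1+Kz)w$, where $K\in(0,1]$ is the feeding efficiency. The usual choice for $\wp$ is a log-normal function centered at a small value of $z$. For $K=1$, Equation~\eqref{eq:JG} is Smoluchowski's coagulation equation.

Abundances in the ocean follow a power law of the body mass over many orders of magnitude~\cite{SPS}. Equation~\eqref{eq:JG} has steady states of this form,
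\[f_*(w)=C_*w^{-\gamma},\]
and their relevance depends on their stability. Near $f_*$, individuals of mass $w$ eat and are eaten at rates proportional to $w^\xi$, where
\[\xi:=\alpha+1-\gamma .\]

When $\xi=0$ the linearized equation is a convolution equation in $\log w$, which plane waves diagonalize. Datta, Delius, Law and Plank~\cite{DDLP} computed its dispersion relation and studied the sign of the real part numerically. They found that a large predator-prey mass ratio favors instability. Capit\'an and Delius~\cite{CD} treated a richer model under the same restriction. Both papers leave the case $\xi\neq0$ open. This is the case of biological interest: the commonly used value of $\alpha$ is about $0.8$, and we will see that $\alpha<1$ forces $\xi<0$. More recently Kanzler, Perthame and Sarels~\cite{KPS} studied a biomass-conserving variant of~\eqref{eq:JG}, for which they obtained existence results, steady states with gaps, and convergence to the trivial state for some parameters.

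A related question arises for the Kolmogorov spectra of wave turbulence. Balk and Zakharov~\cite{BZ} solved the linearized equations by the Mellin transform and found that linear stability is governed by the winding number of a symbol. The idea of using this number is theirs. For particular kernels with infinite collision frequency, Escobedo and Vel\'azquez~\cite{EV} constructed the fundamental solution of a linearized coagulation equation, and Collot, Dietert and Germain~\cite{CDG} proved a nonlinear stability result for a stationary wave kinetic equation. These works do not cover~\eqref{eq:JG}.

We answer the stability question for $\xi\neq0$, at the nonlinear level and globally in time. We work with the supremum norm of $f/f_*-1$, which is invariant under the scaling of the equation, and the criterion requires no regularity of $\wp$. We then compute the winding number for large predator-prey mass ratios. The outcome differs from what plane waves suggest.

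\section{Statement of the main results}

We use the notation
\[m:=2\gamma-\alpha-2,\qquad q(z):=z^{-\gamma}\wp(z),\qquad \Delta_z(p):=(1+Kz)^p-1-z^p .\]

\medskip
\noindent{\bf Hypotheses on the coefficients}

\begin{itemize}
\item[\bf(H$\wp$)] The function $\wp\geq0$ is measurable and not almost everywhere zero, and for some $b>0$
\[\int_0^\infty(1+z^m)(z^b+z^{-b})\,q(z)\,\dd z<\infty .\]
\item[\bf(H$\gamma$)] We have $\int_0^\infty\Delta_z(m)q(z)\,\dd z=0$ and $\xi\neq0$.
\end{itemize}

The identity in {\bf(H$\gamma$)} says that $f_*$ is a steady state for every $C_*>0$. Since $\Delta_z(m)<0$ for $m<1$, it implies $m\geq1$. Hence $\xi=(\alpha-m)/2$ is negative whenever $\alpha<1$.

We fix $C_*$ and write $f=f_*(1+\ep)$. By a \emph{solution} we mean a bounded measurable $\ep$ for which $f$ satisfies the time-integrated form of~\eqref{eq:JG} for almost every $w$. We call $w^\xi\to\infty$ the \emph{fast end} of the spectrum and $w^\xi\to0$ the \emph{slow end}.

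\medskip
\noindent{\bf The symbol and its winding numbers}

The linearized equation maps $\ep=w^p$ to $C_*\lambda(p)w^{p+\xi}$, where
\begin{equation}\label{eq:lambda}
\lambda(p):=\int_0^\infty(1+z^p)\,\Delta_z(m-p)\,q(z)\,\dd z .
\end{equation}
This function is holomorphic for $|\Re p|<b$ and vanishes at $p=0$. By the Riemann-Lebesgue lemma, as $|\Im p|\to\infty$ it tends to $-\nu$, where
\[\nu:=\int_0^\infty(1+z^m)q(z)\,\dd z,\]
uniformly in smaller strips. It therefore has finitely many zeros in such strips.

For small $\theta\neq0$, the closed curve $k\mapsto\lambda(\theta+ik)$, $-\infty\leq k\leq\infty$, avoids the origin. We denote its winding number by $n_+$ for $\theta>0$ and by $n_-$ for $\theta<0$. By the argument principle, $n_+-n_-$ is the number of zeros of $\lambda$ on the imaginary axis, counted with multiplicity. Since $\lambda(\bar p)=\overline{\lambda(p)}$, the winding number is even if and only if $\lambda(\theta)<0$.

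\medskip
\noindent{\bf The main results}

\begin{theorem}\label{th:main}
Assume {\bf(H$\wp$-H$\gamma$)}.
\begin{enumerate}[\rm(i)]
\item \emph{(Stability.)} Suppose that $(n_-,n_+)$ is $(-1,0)$ or $(0,1)$. There are $\rho,\eta,C>0$ such that every datum with $\|\ep^{\rm in}\|_\infty\leq\rho$ gives a global solution $\ep\in C((0,\infty);L^\infty)$ with
\begin{equation}\label{eq:stab}
|\ep(t,w)|\leq C\|\ep^{\rm in}\|_\infty,\qquad
|\ep(t,w)-c(t)|\leq C\|\ep^{\rm in}\|_\infty\,(tw^\xi)^{-\eta}.
\end{equation}
If $\xi\lambda'(0)>0$ (\emph{inflow case}), then $c\equiv0$. If $\xi\lambda'(0)<0$ (\emph{outflow case}), the function $c$ is determined by the solution.

The solution is unique among those in $C((0,\infty);L^\infty)$ which are bounded by $C\rho$ and satisfy the second estimate with some constant, with $c\equiv0$ in the inflow case.

If $\ep^{\rm in}$ tends to $0$ at the slow end, then $\|\ep(t)\|_\infty\to0$. Moreover, for $0\leq\sigma\leq\frac12$,
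\begin{equation}\label{eq:rate}
\|\ep(t)\|_\infty\leq Ct^{-\sigma}\|w^{-\sigma\xi}\ep^{\rm in}\|_\infty .
\end{equation}
\item \emph{(Instability.)} Suppose that $n_-n_+>0$. There is $\rho\in(0,1)$ with the following property.
\begin{enumerate}[\rm(a)]
\item If $\xi n_+>0$, there are solutions with arbitrarily small data which reach $\|\ep(t)\|_\infty=\rho$. They satisfy $|\ep|\leq Cw^{-\delta\xi}$ for some $\delta>0$.
\item If $\xi n_+<0$, there is $g\in C_c^\infty(0,\infty)$ such that no datum $\kappa g$ with $\kappa\neq0$ admits a global solution with $|\ep|\leq\rho$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $0$ is a simple zero of $\lambda$ and the only one on the imaginary axis, then $n_+-n_-=1$ and exactly one of (i) and (ii) applies. The theorem makes no claim in the borderline case $n_-\leq0\leq n_+$ with $n_+-n_-\geq2$.

In the inflow case the amplitude $C_*$ acts as a boundary condition at the fast end. For $\xi<0$ this amounts to prescribing the abundance of the smallest plankton.

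Our second result concerns kernels
\begin{equation}\label{eq:family}
\wp(z)=\wp_0(-\log z-Y),
\end{equation}
whose preferred predator-prey mass ratio is of order $\e^Y$. We assume that $\wp_0\geq0$ is a nonzero $C^1$ function such that $(\wp_0+|\wp_0'|)\e^{c|x|}$ is integrable on $\R$ for every $c$. Let $\kappa_2$ and $\kappa_3$ be the variance and the third central moment of the probability density proportional to $\e^{(\alpha-1)x/2}\wp_0(x)$. For large $Y$, this density describes the logarithm of the predator-prey mass ratio in the diet, weighted by biomass.

\begin{theorem}\label{th:diet}
Fix $\alpha\in\R$, $K\in(0,1)$ and $\wp_0$. For $Y$ large enough, Hypotheses {\bf(H$\wp$-H$\gamma$)} hold for an exponent $\gamma$ with $1<m<2$. For any such exponent $\lambda'(0)<0$, and:
\begin{enumerate}[\rm(i)]
\item if $\kappa_2+\kappa_3>0$, then $(n_-,n_+)=(-1,0)$ and $f_*$ is stable;
\item if $\kappa_2+\kappa_3<0$, then $n_+\leq-2$ and $f_*$ is unstable.
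\end{enumerate}
In both cases $\Re\lambda(ik)>0$ for some real $k$.
\end{theorem}

\medskip
\noindent{\bf Examples}
\begin{enumerate}[i)]
\item For a log-normal kernel $\wp_0$ is Gaussian, so $\kappa_3=0$. The power law is stable for every diet breadth, once $Y$ is large. The plane-wave criterion $\Re\lambda(ik)\leq0$ fails for these same kernels.
\item Dilating a density by a factor $l$ multiplies $\kappa_2$ by $l^2$ and $\kappa_3$ by $l^3$. A broad diet which is skewed towards large prey therefore gives instability.
\end{enumerate}

\medskip
\noindent{\bf Structure of the paper}

In Section~\ref{sec:res} we write the resolvent equation as a compact perturbation of a Wiener-Hopf equation, and we determine its kernel and cokernel. Section~\ref{sec:stab} contains the construction of the linear semigroup and the proof of nonlinear stability. Instability is proved in Section~\ref{sec:inst} and Theorem~\ref{th:diet} in Section~\ref{sec:diet}. Section~\ref{sec:compl} discusses the optimality of the rates and the effect of a background mortality.

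\section{The resolvent equation}\label{sec:res}

We use the variable $y=\xi\log w$, so that the fast end is $y\to+\infty$, and we take $C_*\nu t$ as the new time. With $\psi=\log(1+Kz)$, define
\begin{multline*}
B(u,v)(y):=\frac1\nu\int_0^\infty\Bigl[(1+Kz)^mu(y-\xi\psi)\,v(y-\xi\psi+\xi\log z)\\
-u(y)v(y+\xi\log z)-z^mu(y-\xi\log z)v(y)\Bigr]q(z)\,\dd z .
\end{multline*}
Equation~\eqref{eq:JG} becomes $\partial_t\ep=\e^yB(1+\ep,1+\ep)$. Since $B(1,1)=0$, this is
\begin{equation}\label{eq:ep}
\partial_t\ep=\e^y\bigl(-L\ep+B(\ep,\ep)\bigr),\qquad Lv:=-B(1,v)-B(v,1).
\end{equation}

Each nonzero shift in $B$ is a diffeomorphism of $z$ onto its image, and is bounded by $|\xi||\log z|$ plus a constant. Hence $Lv=v+a*v$ for a real function $a$, whose symbol is
\[\Lambda(p):=1+\int_\R a(y)\e^{-py}\,\dd y=-\lambda(\xi p)/\nu .\]
We fix $\delta_0<\min(\frac12,b/|\xi|)$ such that $\Lambda$ has no zero with $0<|\Re p|\leq\delta_0$. Then $a\,\e^{\delta_0|y|}\in L^1$. The winding numbers of $\Lambda$ are
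\[(N_-,N_+)=(n_-,n_+)\ \text{ if }\xi>0,\qquad(N_-,N_+)=(-n_+,-n_-)\ \text{ if }\xi<0 .\]
By the parity rule, the four cases of Theorem~\ref{th:main} read as follows.
\begin{itemize}
\item Inflow: $(N_-,N_+)=(0,1)$. Outflow: $(N_-,N_+)=(-1,0)$.
\item Case (ii)(a): $N_->0$. Case (ii)(b): $N_+<0$.
\end{itemize}

Let $X^r_\theta:=\e^{\theta y}L^r(\R)$ with norm $\|v\|_{r,\theta}:=\|\e^{-\theta y}v\|_{L^r}$. We omit $r$ when $r=\infty$, so that $\|\cdot\|_0$ is the supremum norm. For $|\theta|\leq\delta_0$, the operator $L$ is bounded on $X^r_\theta$, and Minkowski's inequality gives
\begin{equation}\label{eq:bil}
\|B(u,v)\|_{r,\theta}+\|B(v,u)\|_{r,\theta}\leq C\|u\|_0\|v\|_{r,\theta}.
\end{equation}

For $\zeta\in\mathbb C\setminus(-\infty,0]$ we factor
\[\zeta+\e^yL=(\zeta+\e^y)T_\zeta,\qquad T_\zeta v:=v+\chi_\zeta\,(a*v),\qquad\chi_\zeta(y):=\frac{\e^y}{\zeta+\e^y}.\]
The translations $U_lv:=v(\cdot-\log l)$, $l>0$, satisfy
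\begin{equation}\label{eq:scal}
T_{l\zeta}=U_lT_\zeta U_l^{-1},\qquad\|U_lv\|_{r,\theta}=l^{-\theta}\|v\|_{r,\theta}.
\end{equation}
We write $L^{\sf T}v:=v+a(-\,\cdot)*v$ for the transpose of $L$.

We need two classical results.
\begin{itemize}
\item \emph{Krein's theorem}~\cite{Kr}. Let $a\in L^1(\R)$, and assume that $1+\int a(y)\e^{-iky}\dd y$ does not vanish for $k\in\R$. Then $v\mapsto v+\int_0^\infty a(\cdot-y')v(y')\,\dd y'$ is a Fredholm operator on $L^r(0,\infty)$, $1\leq r\leq\infty$. Its index is the winding number of this function of $k$.
\item \emph{Wiener's lemma in a strip}~\cite{GRS}. If $a\in X^1_{\theta_1}\cap X^1_{\theta_2}$ and $\Lambda$ has no zero with $\theta_1\leq\Re p\leq\theta_2$, then $L$ has an inverse $v\mapsto v+\tilde a*v$ with $\tilde a\in X^1_{\theta_1}\cap X^1_{\theta_2}$.
\end{itemize}

\begin{proposition}\label{prop:fred}
Let $0<|\theta|<\delta_0$ and $r\in\{2,\infty\}$, and let $r'$ be the conjugate exponent. Let $N$ be $N_+$ or $N_-$ according to the sign of $\theta$. Then $T_\zeta$ is a Fredholm operator of index $N$ on $X^r_\theta$, and it is injective or surjective. If $N<0$, there is a nonzero $\varphi^*\in X^{r'}_{-\theta}$ with $\zeta\varphi^*+\e^yL^{\sf T}\varphi^*=0$.
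\end{proposition}

\begin{proof}
\noindent{\it Step 1: the index.}
Conjugation by $\e^{\theta y}$ replaces $X^r_\theta$ by $L^r$ and $a$ by $a\,\e^{-\theta y}$. The function $\chi_\zeta-\mathbf 1_{y>0}$ is bounded and tends to $0$ at $\pm\infty$. Its product with a convolution by an $L^1$ function is therefore compact on $L^r$. Up to a compact operator, $T_\zeta$ is thus $v\mapsto v+\mathbf 1_{y>0}(a*v)$. This operator is triangular with respect to the two half-lines, and its diagonal blocks are the identity and the operator of Krein's theorem. So $T_\zeta$ is Fredholm with index $N$.

If $T_\zeta$ is not surjective, its transpose annihilates some nonzero $\omega\in X^{r'}_{-\theta}$. This also holds for $r=\infty$, since $T_\zeta$ is then the adjoint of its transpose on $X^1_{-\theta}$. The identity $\omega+a(-\,\cdot)*(\chi_\zeta\omega)=0$ shows that $\varphi^*:=\chi_\zeta\omega$ has the stated properties.

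\medskip
\noindent{\it Step 2: decay of the null solutions.}
Let $\varphi\in X^r_\theta$, now for any $r\in[1,\infty]$, satisfy $\zeta\varphi+\e^yL\varphi=0$. The equation gives $\varphi\in X^r_{\theta+1}$, so $\varphi\in X^r_\vartheta$ for all $\vartheta\in[\theta,\theta+1]$.

Let $\epsilon>0$ be small. From $\varphi\in X^r_{\theta+\epsilon}$ we get in the same way $\varphi\in X^r_{\theta+1+\epsilon}$. Also $L\varphi=-\zeta\e^{-y}\varphi$ belongs to $X^r_{\theta}\cap X^r_{\theta-\epsilon}$, so $\varphi\in X^r_{\theta-\epsilon}$ by Wiener's lemma. H\"older's inequality then gives $\varphi\in X^1_\theta\cap X^1_{\theta+1}$.

It follows that $\hat\varphi(p):=\int\varphi\,\e^{-py}\dd y$ is continuous on the strip $\theta\leq\Re p\leq\theta+1$, is holomorphic inside, and tends to $0$ at infinity. It satisfies
\[\zeta\hat\varphi(p+1)=-\Lambda(p)\hat\varphi(p)\qquad(\Re p=\theta).\]
The same argument applies to $\varphi^*$, with $-\theta$ and $\Lambda(-p)$ in place of $\theta$ and $\Lambda(p)$. It gives
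\[\zeta\hat\varphi^*(1-p)=-\Lambda(p)\hat\varphi^*(-p)\qquad(\Re p=\theta).\]

\medskip
\noindent{\it Step 3: the alternative.}
We adapt the product argument of Coburn~\cite{Co} for Toeplitz operators. If $T_\zeta$ is neither injective nor surjective, we have nonzero $\varphi$ and $\varphi^*$ as above. Put $\Pi(p):=\hat\varphi(p)\hat\varphi^*(1-p)$. The two identities of Step~2 give $\Pi(p+1)=\Pi(p)$ for $\Re p=\theta$. By Morera's theorem $\Pi$ extends to a periodic entire function, which is bounded and tends to $0$ as $\Im p\to\infty$. Hence $\Pi=0$, and one of its factors vanishes identically. This is a contradiction.
\end{proof}

\section{The stable case}\label{sec:stab}

In this section we are in the inflow or the outflow case. For $0<\delta<\delta_0$ we set $Z_\delta:=L^\infty\cap X_{-\delta}$, and
\[Y_\delta:=Z_\delta\ \text{ (inflow)},\qquad Y_\delta:=Z_\delta\oplus\mathbb C\ \text{ (outflow)}.\]
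Every $v\in Y_\delta$ has a limit $c(v)$ at $+\infty$, with $|c(v)|\leq\|v\|_0$. We put $[v]_\delta:=\|v-c(v)\|_{-\delta}$ and give $Y_\delta$ the norm $\|v\|_0+[v]_\delta$.

\subsection{The linear semigroup}

\begin{lemma}\label{lm:iso}
The operator $T_\zeta$ is an isomorphism from $Y_\delta$ onto $Z_\delta$.
\end{lemma}

\begin{proof}
It maps $Z_\delta$ into itself, and $T_\zeta1=1-\chi_\zeta\in Z_\delta$ because $\Lambda(0)=0$. We have $|\chi_\zeta|\leq C\e^{\delta y}$ and $v=T_\zeta v-\chi_\zeta(a*v)$. So if $v\in X_{-\delta}$ and $T_\zeta v$ is bounded, then $v\in Z_\delta$.

In the inflow case $T_\zeta$ is bijective on $X_{-\delta}$ by Proposition~\ref{prop:fred}, and the result follows.

In the outflow case $T_\zeta$ is injective on $X_\delta$. A bounded $v$ with $T_\zeta v=0$ equals $-\chi_\zeta(a*v)$, so it lies in $X_\delta$ and vanishes. This proves injectivity. The space $T_\zeta X_{-\delta}$ has codimension one in $X_{-\delta}$. It does not contain $T_\zeta1$, since a preimage would be bounded, hence equal to $1$. So every $g\in Z_\delta$ can be written $T_\zeta(v+c)$ with $v\in X_{-\delta}$ and $c\in\mathbb C$. By the first paragraph $v\in Z_\delta$.
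\end{proof}

Let $0\leq\sigma<1$, $g\in X_0+X_\sigma$ and $\delta\leq1-\sigma$. Then $g/(\zeta+\e^y)\in Z_\delta$, and we define
\[R(\zeta)g:=T_\zeta^{-1}\bigl(g/(\zeta+\e^y)\bigr).\]
This is the only solution of $(\zeta+\e^yL)v=g$ in $\bigcup_\delta Y_\delta$. Thus $R(\zeta)$ is holomorphic and satisfies the resolvent identity. Compactness of the arc $|\zeta|=1$, $|\arg\zeta|\leq3\pi/4$, together with the scaling~\eqref{eq:scal}, gives
\begin{equation}\label{eq:res}
\|R(\zeta)g\|_0+|\zeta|^{-\delta}[R(\zeta)g]_\delta\leq C|\zeta|^{\sigma-1}\|g\|_\sigma\qquad(|\arg\zeta|\leq3\pi/4).
\end{equation}

We set
\[S_t:=\frac1{2\pi i}\int_\Gamma\e^{\zeta t}R(\zeta)\,\dd\zeta,\]
where $\Gamma$ runs upwards along the rays $\arg\zeta=\pm3\pi/4$, joined by an arc of radius $1/t$ to the right of the origin. The resolvent identity and Cauchy's formula give, as for any analytic semigroup,
\[S_{t+s}=S_tS_s,\qquad\int_0^\infty\e^{-\zeta t}S_tg\,\dd t=R(\zeta)g\quad(\zeta>0).\]
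The map $t\mapsto S_t$ is continuous from $(0,\infty)$ to $\mathcal L(X_\sigma,L^\infty)$. By~\eqref{eq:res},
\begin{equation}\label{eq:S}
\|S_tg\|_0+t^\delta[S_tg]_\delta\leq Ct^{-\sigma}\|g\|_\sigma
\end{equation}
for $\delta\leq1-\sigma$. Writing $S_t=S_{t/2}S_{t/2}$ and using $\sigma=0$ for the outer factor, we obtain~\eqref{eq:S} for all $\sigma\in[0,1)$ and all $\delta\in(0,\delta_0)$.

\subsection{The equation with a source}

Fix $\eta:=\delta_0/4$. For $0\leq\sigma\leq\frac12$, let $\cY_\sigma$ be the Banach space of functions $v\in C((0,\infty);L^\infty)$ with values in $Y_\eta$ such that
\[\|v\|_{\cY_\sigma}:=\sup_{t>0}t^\sigma\bigl(\|v(t)\|_0+t^\eta[v(t)]_\eta\bigr)<\infty .\]
The next lemma is a maximal regularity estimate, in the spirit of Da Prato and Grisvard~\cite{DPG}.

\begin{lemma}\label{lm:source}
Let $g\in L^\infty$, and let $h\in C((0,\infty);L^\infty)$ be bounded. Set
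\[H_\sigma:=\sup_{t>0}t^{\sigma+\eta}\|h(t)\|_{-\eta}\]
and assume that $H_0<\infty$. Then the equation
\begin{equation}\label{eq:lin}
v(t)=g+\e^y\int_0^t\bigl(-Lv(s)+h(s)\bigr)\,\dd s
\end{equation}
has a unique solution in $\cY_0$. For $0\leq\sigma\leq\frac12$ it satisfies $\|v\|_{\cY_\sigma}\leq C(\|g\|_\sigma+H_\sigma)$.
\end{lemma}

\begin{proof}
Define
\[v(t):=S_tg+\int_0^tv_{t,s}\,\dd s,\qquad v_{t,s}:=S_{t-s}\bigl(\e^yh(s)\bigr).\]
The first term is estimated by~\eqref{eq:S}. For the second we put $\tau=t-s$ and note that $\|\e^yh(s)\|_{1-\eta}\leq H_\sigma s^{-\sigma-\eta}$. Estimate~\eqref{eq:S} with $\delta=2\eta$ gives
\[\|v_{t,s}\|_0\leq CH_\sigma\tau^{\eta-1}s^{-\sigma-\eta},\qquad[v_{t,s}]_{2\eta}\leq CH_\sigma\tau^{-\eta-1}s^{-\sigma-\eta}.\]
The integral of the first bound over $(0,t)$ is $CH_\sigma t^{-\sigma}$. The two bounds together give
\[\e^{\eta y}|v_{t,s}(y)-c(v_{t,s})|\leq CH_\sigma\,s^{-\sigma-\eta}\,\tau^{-1}\min\bigl((\tau\e^y)^\eta,(\tau\e^y)^{-\eta}\bigr).\]
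For $s<t/2$ we bound the minimum by $1$. For $s>t/2$ we use that the integral of the minimum against $\dd\tau/\tau$ on $(0,\infty)$ is $2/\eta$. Both parts contribute at most $CH_\sigma t^{-\sigma-\eta}$, which proves the estimate.

By interpolation, $h$ is continuous with values in $X_{-\eta/2}$. So $v_{t,s}$ is continuous in $L^\infty$ for $0<s<t$, and the integral above is a Bochner integral. It is continuous in $t$, by dominated convergence after the substitution $s=ts'$.

Let $\tilde v$ and $\tilde h$ be the Laplace transforms in time. For $\zeta>0$ we have $\tilde v=R(\zeta)(g+\e^y\tilde h)$, that is, $(\zeta+\e^yL)\tilde v=g+\e^y\tilde h$. This is equivalent to~\eqref{eq:lin}, by injectivity of the Laplace transform. Finally, if $v\in\cY_0$ solves~\eqref{eq:lin} with $g=h=0$, then $\tilde v(\zeta)\in Y_\eta$ and $T_\zeta\tilde v(\zeta)=0$. So $v=0$ by Lemma~\ref{lm:iso}.
\end{proof}

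\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(i)]
Since $B(1,1)=0$, we have for $u,v\in Y_\eta$
\[B(u,v)=B(u-c(u),v)+c(u)\,B(1,v-c(v)).\]
By~\eqref{eq:bil},
\begin{equation}\label{eq:bil2}
\|B(u,v)\|_{-\eta}\leq C\bigl([u]_\eta\|v\|_0+\|u\|_0[v]_\eta\bigr).
\end{equation}
For real $\ep\in\cY_0$, let $\Phi(\ep)$ be the solution of~\eqref{eq:lin} with $g=\ep^{\rm in}$ and $h=B(\ep,\ep)$. It is real by uniqueness. Lemma~\ref{lm:source} and~\eqref{eq:bil2} give a constant $C_1$ such that
\begin{align}
\|\Phi(\ep)\|_{\cY_\sigma}&\leq C_1\|\ep^{\rm in}\|_\sigma+C_1\Bigl(\sup_t\|\ep(t)\|_0\Bigr)\|\ep\|_{\cY_\sigma},\label{eq:Phi}\\
\|\Phi(\ep)-\Phi(\ep')\|_{\cY_0}&\leq C_1\bigl(\|\ep\|_{\cY_0}+\|\ep'\|_{\cY_0}\bigr)\|\ep-\ep'\|_{\cY_0}.\notag
\end{align}
For $\rho$ small, $\Phi$ is a contraction of the ball of radius $2C_1\|\ep^{\rm in}\|_0$ in $\cY_0$. Its fixed point solves~\eqref{eq:ep}, satisfies~\eqref{eq:stab}, and is a Lipschitz function of $\ep^{\rm in}\in L^\infty$. We take $\rho$ so small that $|\ep|\leq\frac12$, which makes $f$ positive.

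Any solution in the uniqueness class belongs to $\cY_0$ and is a fixed point of $\Phi$. By~\eqref{eq:Phi} with $\sigma=0$ it lies in the same ball when $\rho$ is small. This proves uniqueness.

By~\eqref{eq:Phi}, the iterates $\Phi^j(0)$ are bounded in $\cY_\sigma$ by $2C_1\|\ep^{\rm in}\|_\sigma$. The limit has the same bound, which gives~\eqref{eq:rate}. Finally, if $\ep^{\rm in}\to0$ at $-\infty$, then $\ep^{\rm in}$ is the uniform limit, as $j\to\infty$, of the data $\ep^{\rm in}\mathbf 1_{y>-j}\in X_{1/2}$. The convergence $\|\ep(t)\|_0\to0$ follows from~\eqref{eq:rate} and the Lipschitz dependence.
\end{proof}

\section{The unstable case}\label{sec:inst}

We fix $\delta\in(0,\delta_0)$. When the index is positive we build a solution on an unstable manifold by Lyapunov's series method. When it is negative, the cokernel imposes a constraint on the datum of any small solution.

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii)(a)]
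Here $N_->0$. By Proposition~\ref{prop:fred}, the real operator $T_1$ on $X_{-\delta}$ has a real null vector $\varphi_1\neq0$ and a real bounded right inverse $Q_1$. As in Lemma~\ref{lm:iso}, $\varphi_1\in Z_\delta$. By~\eqref{eq:scal}, $Q_j:=U_jQ_1U_j^{-1}$ is a right inverse of $T_j$ with the same norm as $Q_1$. For integers $j\geq2$ define
\[h_j:=\sum_{i=1}^{j-1}B(\varphi_i,\varphi_{j-i}),\qquad\varphi_j:=Q_j(\chi_jh_j),\]
so that $(j+\e^yL)\varphi_j=\e^yh_j$.

We have $\varphi_j=\chi_j(h_j-a*\varphi_j)$ and $0\leq\chi_j\leq\min(1,\e^{\delta y})$. With~\eqref{eq:bil} this gives
\[\|\varphi_j\|_{Z_\delta}\leq C\|h_j\|_{-\delta}\leq C\sum_{i=1}^{j-1}\|\varphi_i\|_{Z_\delta}\|\varphi_{j-i}\|_{Z_\delta},\]
with constants independent of $j$. Comparison with the Catalan numbers gives $\|\varphi_j\|_{Z_\delta}\leq M^j$ for some $M$. The series
\[\ep(t):=\sum_{j\geq1}\e^{jt}\varphi_j\]
therefore converges in $Z_\delta$ for $t<-\log M$, and it solves~\eqref{eq:ep}. As $t\to-\infty$ we have $\|\ep(t)\|_0\sim\e^t\|\varphi_1\|_0$. Choose $t_0$ such that $0<\|\ep(t)\|_0<1$ for all $t\leq t_0$, and put $\rho=\|\ep(t_0)\|_0$. The restrictions of $\ep$ to $[t_1,t_0]$, with $t_1\to-\infty$, are the required solutions.
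\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii)(b)]
Here $N_+<0$, and we work in the Hilbert space $H:=X^2_\delta$. Each $T_\zeta$ is injective on $H$ with closed range. Compactness of the half-circle and~\eqref{eq:scal} give
\begin{equation}\label{eq:lower}
\|v\|_H\leq C\|T_\zeta v\|_H\qquad(\Re\zeta>0).
\end{equation}
Let $\varphi^*\in X^2_{-\delta}$ be given by Proposition~\ref{prop:fred} for $\zeta=1$. Put $\omega:=\e^{-y}\varphi^*=-L^{\sf T}\varphi^*\in X^2_{-\delta}$, and choose a real $g\in C_c^\infty$ with $\int\omega g\neq0$.

Suppose that $\ep$ is a global solution with datum $\kappa g$ and $|\ep|\leq\rho<1$. Equation~\eqref{eq:ep} gives $|\ep(t,y)-\kappa g(y)|\leq C\min(1,t\e^y)$, so $\|\ep(t)\|_H\leq C(1+t)$. The function $h:=B(\ep,\ep)$ satisfies $\|h\|_H\leq C\rho\|\ep\|_H$. For $\Re\zeta>0$ the Laplace transforms in time satisfy
\begin{equation}\label{eq:lap}
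(\zeta+\e^yL)\tilde\ep=\kappa g+\e^y\tilde h .
\end{equation}
Dividing by $\zeta+\e^y$ and using~\eqref{eq:lower}, we get $\|\tilde\ep\|_H\leq C|\kappa|/|\zeta|+C\|\tilde h\|_H$. Plancherel's theorem on the line $\Re\zeta=\frac12$ then shows that
\[M:=\|\e^{-t/2}\ep\|_{L^2(0,\infty;H)}\]
satisfies $M\leq C|\kappa|+C\rho M$. For small $\rho$ we obtain $M\leq C|\kappa|$.

Now integrate~\eqref{eq:lap} at $\zeta=1$ against $\omega$. The left-hand side vanishes, so
\[|\kappa|\Bigl|\int\omega g\Bigr|=\Bigl|\int\varphi^*\tilde h(1)\Bigr|\leq C\rho\int_0^\infty\e^{-t}\|\ep(t)\|_H\,\dd t\leq C\rho|\kappa| .\]
The constant does not depend on $\rho$ or $\kappa$. For $\rho$ small this forces $\kappa=0$.
\end{proof}

\section{Large predator-prey mass ratios}\label{sec:diet}

We obtain $n_+$ by counting the crossings of the curve $\lambda(ik)$, $k>0$, with the closed ray $\mathcal R:=i[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{th:diet}]
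Hypothesis {\bf(H$\wp$)} holds for every $\gamma$. Write $m=1+\mu$ and $z=\e^{-Y-x}$. Let $\mathbb E_\mu$ be the expectation for the density in $x$ proportional to $\e^{(\alpha-1+\mu)x/2}\wp_0(x)$. Up to constant factors, $zq(z)\dd z$ is the law of $z$ under $\mathbb E_\mu$, and $z^mq(z)\dd z$ is its law under $\mathbb E_{-\mu}$. Put
\[G(p):=\frac{(1+Kz)^p-1}z .\]
Taylor's formula gives $|G(p)-Kp|\leq|p||p-1|z$ for $\Re p\leq2$.

\medskip
\noindent{\it Step 1: the steady state.}
The identity in {\bf(H$\gamma$)} reads $\mathbb E_\mu G(m)=\mathbb E_\mu z^\mu$. Uniformly for $0\leq\mu\leq1$, this is
\[K(1+\mu)+O(\e^{-Y})=\e^{-\mu Y+O(\mu)} .\]
For large $Y$, the left-hand side is the smaller one at $\mu=0$ and the larger one at $\mu=1$. So there is a root in $(0,1)$, and every such root satisfies $\mu Y\to\log(1/K)>0$. In particular $\xi=(\alpha-1-\mu)/2\neq0$ for large $Y$.

From now on we replace $\lambda$ by its positive multiple
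\[\ell(p):=K^{-1}\,\mathbb E_\mu\bigl[(1+z^p)\bigl(G(m-p)-z^{\mu-p}\bigr)\bigr].\]

\medskip
\noindent{\it Step 2: high frequencies.}
For $k\geq1$, both $G(m-ik)$ and its derivative in $x$ are bounded by $Ck(1+z)$. An integration by parts in $x$ gives $\mathbb E_\mu[z^{ik}G(m-ik)]=O(1)$. Using the identity of Step~1, we obtain
\[K\ell(ik)=M(k)+O(1),\qquad M(k):=\mathbb E_\mu\Bigl[\frac{(1+Kz)^m(\e^{-ik\psi}-1)}z\Bigr],\]
uniformly in $k\geq1$ and in $Y$.

Since $|\psi-Kz|\leq z^2$, we have $\Im M(k)=-Kk+O(k^2\e^{-Y})$. So there are $c>0$ and $k_1\geq1$, independent of $Y$, such that $\Im\ell(ik)<0$ for $k_1\leq k\leq c\,\e^Y$.

Now let $k\geq c\,\e^Y$, and restrict $x$ to a compact interval on which $\wp_0>0$. On this set, $\e^Y\psi$ has a density bounded below on an interval whose length is bounded below, uniformly for large $Y$. Hence
\[-\Re M(k)\geq\mathbb E_\mu\bigl[(1-\cos k\psi)/z\bigr]\geq c'\e^Y\]
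with $c'>0$, and $\Re\ell(ik)<0$. We conclude that $\ell(ik)\notin\mathcal R$ for $k_1\leq k\leq\infty$.

\medskip
\noindent{\it Step 3: the symbol at bounded frequencies.}
Define
\[\ell_0(p):=(m-p)(1+\mathbb E_\mu z^p)-m(1+\mathbb E_{-\mu}z^{-p}).\]
For $|\Re p|\leq2/Y$ and $|\Im p|\leq k_1+1$ we have $\ell-\ell_0=O(\e^{-Y})$. By Cauchy's estimate, $\ell'-\ell_0'=O(Y\e^{-Y})$ on $i[0,k_1]$. Both functions vanish at $0$, so also $\ell(ik)-\ell_0(ik)=O(kY\e^{-Y})$.

Let $\Psi(u):=\log\mathbb E_0\e^{ux}$, which is holomorphic near $u=0$. Write
\[\mathbb E_\mu z^{-ik}=P+iQ\]
with $P$ and $Q$ real. There is $k_0>0$ such that for $0<k\leq k_0$
\begin{gather*}
P+iQ=\exp\bigl(ikY+\Psi(\tfrac\mu2+ik)-\Psi(\tfrac\mu2)\bigr),\qquad
\mathbb E_{-\mu}z^{-ik}=(P+iQ)(1+\beta),\\
\log(1+\beta)=-\int_{-\mu/2}^{\mu/2}\bigl(\Psi'(u+ik)-\Psi'(u)\bigr)\,\dd u .
\end{gather*}
Below, $o(1)$ denotes real quantities which are as small as we wish when $k_0$ is small and $Y$ is large. Taylor's formula gives $\beta=\beta_1+i\beta_2$ with
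\[\beta_1=\mu k^2\bigl(\tfrac12\kappa_3+o(1)\bigr),\qquad\beta_2=-\mu k\bigl(\kappa_2+o(1)\bigr),\]
and $\dd\beta/\dd k=O(\mu)$. With this notation
\begin{equation}\label{eq:reim}
\begin{aligned}
\Re\ell_0(ik)&=-kQ-m(P\beta_1-Q\beta_2),\\
\Im\ell_0(ik)&=-k(1+P)-2mQ-m(P\beta_2+Q\beta_1).
\end{aligned}
\end{equation}

\medskip
\noindent{\it Step 4: the crossings.}
For $k_0\leq k\leq k_1$ we have $\mathbb E_{-\mu}z^{-ik}=P+iQ+O(\mu)$, so
\[\ell(ik)=-kQ-ik(1+P)-2imQ+O(\mu).\]
Moreover $|P+iQ|$ is bounded by a constant less than $1$, since $x$ has a density. If $\Re\ell(ik)=0$, then $Q=O(\mu)$, and hence $\Im\ell(ik)<0$ for large $Y$. There is no crossing in this range.

For $0<k\leq1/Y$, the argument $kY+O(k)$ of $P+iQ$ lies in $(0,\pi/2)$. So $P,Q>0$, and~\eqref{eq:reim} gives $\Im\ell(ik)\leq-k/2$. There is no crossing here either, and $\ell'(0)<0$.

It remains to consider $1/Y\leq k\leq k_0$, where $\ell-\ell_0=o(1)\mu k^2$. Suppose that $\Re\ell(ik)=0$. Then~\eqref{eq:reim} gives
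\[Q=-\mu k\bigl(\tfrac12P\kappa_3+o(1)\bigr).\]
Since $P^2+Q^2=1-O(k^2)$, we have $P=\pm1+O(k^2)$. If $P$ is close to $1$, then $\Im\ell(ik)=-k(2+o(1))<0$. If $P$ is close to $-1$, then
\begin{equation}\label{eq:cross}
\Im\ell(ik)=-k(1+P)-\mu k\bigl(\kappa_2+\kappa_3+o(1)\bigr),\qquad0\leq1+P\leq Ck^2 .
\end{equation}
At such a point $\dd Q/\dd k=PY+O(1)$ and $\dd P/\dd k=-QY+O(1)=O(1)$. Therefore
\begin{equation}\label{eq:orient}
\frac{\dd}{\dd k}\Re\ell(ik)=kY(1+o(1))>0 .
\end{equation}

Finally, consider the two values of $k$, both of order $1/Y$, at which the argument of $P+iQ$ equals $\pi/2$ and $3\pi/2$. By~\eqref{eq:reim}, $\Re\ell(ik)$ is negative at the first and positive at the second. This proves the last assertion of the theorem. Between these values there is a point $k_*$ with $\Re\ell(ik_*)=0$ and $P$ close to $-1$. At that point $1+P=O(Y^{-2})=o(1)\mu$.

\medskip
\noindent{\it Step 5: the winding number.}
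Fix a large $Y$ and let $\theta\downarrow0$. Then $\ell(\theta+ik)\to\ell(ik)$ uniformly in $k$, and locally uniformly with all derivatives. For small $\theta$ we have $\ell(\theta)<0$. We also have $\Im\ell(\theta+ik)<0$ for $0<k\leq1/Y$, because $\Im\ell(\theta+ik)/k$ converges uniformly there. The curve $\ell(\theta+ik)$, $0\leq k\leq\infty$, begins and ends on the negative real axis. By conjugation symmetry, $n_+$ is twice the signed number of its crossings with $\mathcal R$.

If $\kappa_2+\kappa_3>0$, then~\eqref{eq:cross} is negative. So $\ell(ik)\notin\mathcal R$ for all $k>0$. It follows that $n_+=0$, and that the only zero of $\ell$ on the imaginary axis is the simple zero at $0$. Thus $n_-=-1$.

If $\kappa_2+\kappa_3<0$, then~\eqref{eq:cross} is positive at $k_*$. This gives a transversal crossing away from the origin, which persists for small $\theta$. By~\eqref{eq:orient}, every crossing of the shifted curve goes from left to right, that is, clockwise. Hence $n_+\leq-2$.
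\end{proof}

\section{Complementary results}\label{sec:compl}

\subsection{Optimality of the rates}

In the stable case, convergence cannot be uniform on a ball of $L^\infty$. To see this we place the perturbation where the dynamics needs a long time to act on it, a device used by Bernard and Gabriel~\cite{BG} for the growth-fragmentation equation.

\begin{proposition}
In case (i) of Theorem~\ref{th:main}, let $0\leq\sigma\leq\frac12$, $0<\kappa\leq\rho$ and $\ep^{\rm in}=\kappa\min(1,w^{\sigma\xi})$. There is $c_0>0$ such that $\|\ep(t)\|_\infty\geq c_0\kappa\,t^{-\sigma}$ for all large $t$. For each $t$, the same bound holds for the truncated data $\ep^{\rm in}\mathbf 1_{w^\xi>l}$ with $l>0$ small enough.
\end{proposition}

\begin{proof}
By~\eqref{eq:ep} and~\eqref{eq:rate}, all these solutions satisfy
\[|\ep(t,y)-\ep(0,y)|\leq C\kappa\,\e^yt^{1-\sigma}.\]
On the set $\frac{c}{2t}\leq\e^y\leq\frac ct$ this gives $\ep(t,y)\geq\kappa t^{-\sigma}\bigl((c/2)^\sigma-Cc\bigr)$, provided $l<c/(2t)$. The right-hand side is positive for $c$ small.
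\end{proof}

\subsection{Background mortality}

A scale-invariant death term $-d\,w^\xi f$, with $d>0$, is sometimes added to~\eqref{eq:JG}. The power law is then a steady state when
\[C_*\int_0^\infty\Delta_z(m)q(z)\,\dd z=d,\]
and the symbol becomes $\lambda_d:=\lambda-d/C_*$.

\begin{proposition}
Assume {\bf(H$\wp$)}, $\xi\neq0$ and the identity above. If $\lambda_d$ has no zero on the imaginary axis, then one of the conclusions (ii)(a) and (ii)(b) of Theorem~\ref{th:main} holds.
\end{proposition}

\begin{proof}
We have $\lambda_d(0)=d/C_*>0$, while $\lambda_d$ has a negative limit at $\pm i\infty$. So its winding numbers $n_-=n_+$ are odd, and $n_-n_+>0$. The perturbation satisfies~\eqref{eq:ep} with $\nu+d/C_*$ and $\lambda_d$ in place of $\nu$ and $\lambda$. Proposition~\ref{prop:fred} and Section~\ref{sec:inst} do not use that the symbol vanishes at $0$, so they apply unchanged.
\end{proof}

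\section{Conclusion and perspectives}

For $\xi\neq0$, and in the absence of additional neutral modes, the power-law steady state of the jump-growth equation is nonlinearly stable exactly when one of the numbers $n_\pm$ vanishes. For large predator-prey mass ratios the criterion is $\kappa_2+\kappa_3>0$, apart from the case of equality. A positive growth rate for plane waves is therefore compatible with stability as soon as the rates depend on size.

Several questions are not answered here. We have not treated the borderline case in which $\lambda$ has further zeros on the imaginary axis, nor the nonlinear problem for $\xi=0$. Our constants are not uniform as $\xi\to0$, and it would be useful to know how much a perturbation can be amplified before it decays. Real communities also occupy a bounded range of masses, and the effect of a maximal size on the criterion remains to be understood.

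\end{document}
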